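# High-SNR Capacity of Wireless Multi-Antenna Relay Networks: Beyond the Multiplexing Gain

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a Rayleigh fading multi-antenna relay network of arbitrary topology in which only the destination knows the channels. Oveis Gharan and Khandani showed that its ergodic capacity is $m\log P+o(\log P)$, where $m$ is the minimum vertex cut of the network graph. We identify the next term. Under fast fading, the high-SNR capacity is $m\log P-\Lambda$, where $\Lambda$ is the largest entropy of a *fractional* minimum vertex cut. The error depends only on $m$ and the node degrees, and not on the size of the network. The proof rests on a new converse, which applies to all relaying strategies and can be arbitrarily far below the cut-set bound. For layered networks of constant width with $D$ hops, it gives the capacity up to $o(1)$: the gap to the cut-set bound is exactly $m\log D$. Extensions to block fading and multicast are also given.

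## I. INTRODUCTION

The capacity of a wireless relay network is unknown in general, and much of the literature aims at approximating it. For full-duplex networks with Rayleigh fading links, Oveis Gharan and Khandani [1] proved that the pre-log of the ergodic capacity is the least number $m$ of antennas on a set of nodes separating the source from the destination. They also showed that amplify-forward (AF) relaying attains it without channel knowledge at the relays. An earlier characterization, in terms of the ranks of the cut matrices, is due to Sreeram *et al.* [2].

The pre-log does not show how much rate is lost as noise accumulates in a large network. Quantize-map-forward [3] and noisy network coding [4] bound this loss by a multiple of the total number of antennas. Kolte, Özgür and El Gamal [5], in the work closest to ours, reduced it by coarse quantization, an idea also used in [6]. For the fast-fading layered network with $D$ hops, $m$ antennas per layer and no channel knowledge at the relays, they proved
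$$\overline C-m\log D-m\le C\le \overline C,$$
where $\overline C$ is the cut-set bound. This leaves open whether the loss must grow with $D$ at all. It does not grow when all nodes know all channels, as Niesen, Nazer and Whiting showed [7].

Upper bounds that improve on the cut-set bound have been developed mainly for very small networks, such as the three-node relay channel [8], [10]. Together with [9], the bound of [8] gives a linear gap for networks with specially chosen fixed gains. To our knowledge, no matching converse is available for the fading networks of [1] and [5].

In this paper, we determine the loss for every network graph, including graphs with cycles, up to a term independent of the size of the network. The loss is an efficiently computable entropy $\Lambda$ of the family of minimum vertex cuts. For the layered network of [5], we close the gap at high SNR.

The lower bound is noisy network coding with quantization levels read off a fractional cut. The converse rests on the following observation. A relay that does not know its channel cannot distinguish a small change of the channel from noise. Hence, it cannot convey the fine details of its signal without also conveying its noise, and this noise uses up capacity at later cuts. Parametrizing a converse by how well each noise can be estimated is familiar from the Gaussian CEO problem [11] and from oblivious relaying [12]. Unlike in [12], our relays know the codebook. We also use an inequality of Efroimovich [13], [14].

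Section II gives the model, the main theorem and two extensions. Section III proves the main theorem, and Section IV concludes.

### A. Notations

Logarithms are natural, and $\dagger$ denotes conjugate transposition. We write $a^t=(a_1,\dots,a_t)$ and $a_s^t=(a_s,\dots,a_t)$. The digamma function is $\psi$, and $\gamma=-\psi(1)\approx0.577$. Thus $\mathbb E\log|g|^2=-\gamma$ for $g\sim\mathcal{CN}(0,1)$. The symbols $o(1)$ and $O(1)$ refer to $P\to\infty$ with the network fixed.

## II. SYSTEM MODEL AND THE MAIN RESULT

The network is a directed graph $G=(V,E)$ without self-loops, with source $0$, relays $1,\dots,K$ and destination $d=K+1$. No edge enters $0$ or leaves $d$, and there is a path from $0$ to $d$. Node $v$ has $N_v$ antennas and, in slot $t$, receives
$$\mathbf y_{v,t}=\sum_{(u,v)\in E}\mathbf H_{vu,t}\,\mathbf x_{u,t}+\mathbf z_{v,t}.\tag{1}$$
The entries of the noises and of the channel matrices are independent $\mathcal{CN}(0,1)$ variables. The noises are drawn afresh in every slot, and the channels once every $T$ slots. The case $T=1$ is called *fast fading*.

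The source input is a function of a uniform message $M$. The input of a relay is an arbitrary function of the signals it received in earlier slots. The destination knows the collection $\mathcal H$ of all channel matrices. A code of length $n$ must satisfy $\frac1n\sum_t\mathbb E\|\mathbf x_{v,t}\|^2\le N_vP$ for every $v$. The capacity is denoted by $C_T(P)$.

Let $\Delta$ be the least integer such that every node hears at most $\Delta$ antennas and at most $\Delta$ antennas hear the source. In [1], the power limit is $P$ per node. The capacity under that convention lies between $C_T(P/\Delta)$ and $C_T(P)$, so Theorem 1 below applies to it with $m\log\Delta$ subtracted from the lower bounds.

**Definition 1** *A vertex cut is a set $\mathcal C\subseteq V$ that meets every directed path from $0$ to $d$. The sets $\{0\}$ and $\{d\}$ are allowed. Its weight is $c(\mathcal C)=\sum_{v\in\mathcal C}N_v$, and $m$ is the minimum weight.*

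*A cut is a set $S\subseteq V$ with $0\in S$ and $d\notin S$. The out-neighbours of $S$ outside $S$ form a vertex cut $\partial S$. The channel matrix from $S$ to $\partial S$, with zero blocks for missing edges, is $\mathbf H_S$. The cut is tight if $c(\partial S)=m$.*

**Definition 2** *A fractional minimum vertex cut is a vector $\mu\in[0,1]^V$ with $\sum_vN_v\mu_v=m$ whose entries sum to at least $1$ along every directed path from $0$ to $d$, endpoints included. The cut entropy of $G$ is*
$$\Lambda=\max_\mu\ \sum_{v\in V}N_v\,\mu_v\log\frac1{\mu_v},\tag{2}$$
*where the maximum is over all such vectors.*

Let $\rho_T^-$ and $\rho_T^+$ be the lower and upper limits of $C_T(P)-m\log P$ as $P\to\infty$.

**Theorem 1** *For every network under fast fading,*
$$-\Lambda-3m\ \le\ \rho_1^-\ \le\ \rho_1^+\ \le\ -\Lambda+m(\log\Delta+2).\tag{3}$$
*For every network and every coherence length $T$,*
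$$-\Lambda-3m\ \le\ \rho_T^-\ \le\ \rho_T^+\ \le\ -\frac{\Lambda}{2T}+m(2\log\Delta+6).\tag{4}$$

*Remark 1*- The path constraints in Definition 2 hold exactly when there are numbers $a_v$ with $a_0=0$, $a_v\le a_u+\mu_u$ for $(u,v)\in E$, and $a_d+\mu_d\ge1$. Hence (2) is a concave program of polynomial size. By Jensen's inequality, $0\le\Lambda\le m\log(N/m)$, where $N=\sum_vN_v$.

*Remark 2*- The cut-set bound cannot detect $\Lambda$, because by (8) below it is always at least $m\log P-m\gamma$. Also, the dependence on $\Delta$ in (3) cannot be removed. A single link with one transmit antenna and $\Delta\ge2$ receive antennas has $\Lambda=0$ and $\rho_1^\pm=\psi(\Delta)\ge\log\Delta-\gamma$.

As an example, join two terminals, each with more than $m$ antennas, by $m$ disjoint chains of $D_1,\dots,D_m$ single-antenna relays. Then $\Lambda=\sum_j\log D_j$. In contrast, a network with a unique minimum vertex cut has $\Lambda=0$, however deep it is. Both statements hold because every $\mu$ in Definition 2 is a mixture of minimum vertex cuts, as shown in the proof of Lemma 1.

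For the layered network of [5], the bounds derived in Section III meet. The antennas in a relay layer may be grouped into nodes in any way.

**Theorem 2** *(Layered Scenario) Let $V$ consist of layers $V_0=\{0\},V_1,\dots,V_D=\{d\}$, each with $m$ antennas in total. Let $E$ consist of all edges from each layer to the next. Then*
$$C_1(P)=m\log\frac PD+\sum_{j=1}^m\psi(j)+o(1).\tag{5}$$

*Proof:* Put $\Gamma_a=\sum_{j=0}^{a-1}\psi(m-j)$. This is the standard value of $\mathbb E\log\det(\mathbf A\mathbf A^\dagger)$ for an $a\times m$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries, $a\le m$.

For the converse, apply (11) and (16) to the tight cuts $V_0\cup\dots\cup V_{i-1}$. Let $\bar b_i=\frac1m\sum_{v\in V_i}N_vb_v$, so that $\bar b_D=1$. Jensen's inequality gives
$$\rho_1^+\le\Gamma_m+m\log\Big(\bar b_i\prod_{1\le j<i}(1-\bar b_j)\Big),\qquad 1\le i\le D.$$
The $D$ arguments of the logarithm sum to $1$, so one of them is at most $1/D$.

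For achievability, use (7) with $\beta_i=1/(D-i+1)$ at every antenna of layer $i$. Then $\beta_i\prod_{1\le j<i}(1-\beta_j)=1/D$ for all $i$. If a cut $S$ contains $a_i$ antennas of layer $i$, then almost surely
$$\operatorname{rank}\mathbf H_S=\sum_{i=1}^D\min(a_{i-1},m-a_i)\ge\sum_{i=1}^D(a_{i-1}-a_i)=m.$$
Cuts of rank above $m$ are inactive for large $P$. Equality requires $a_{i-1}=m$ or $a_i=0$ for each $i$, so the sequence $(a_i)$ has the form $m,\dots,m,a,0,\dots,0$. For such a cut, (7) equals $m\log(P/D)+\Gamma_{m-a}+\Gamma_a+o(1)$. Since $\psi$ is increasing, $\Gamma_{m-a}+\Gamma_a\ge\Gamma_m$. ∎

*Remark 3*- The optimality of AF proved in [1] does not extend to this precision. On a fast-fading chain of $D$ single-antenna hops, AF with any fixed gains obeying the power constraint has rate at most
$$\mathbb E\log\Big(1+P\prod_{i=1}^D|h_i|^2\Big)=\log P-D\gamma+o(1).$$
The capacity is $\log P-\log D-\gamma+o(1)$.

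**Theorem 3** *(Multicast Scenario) Suppose that $L$ destinations, none of which transmits, all know $\mathcal H$ and all require the message. Let $m_j$ and $\Lambda_j$ be the parameters of the network in which only destination $j$ is kept. Put $m=\min_jm_j$ and $\Lambda=\max\{\Lambda_j:m_j=m\}$. Then (3) and (4) hold for the multicast capacity, with $m\log L$ subtracted from the lower bounds.*

*Proof:* The upper bounds follow from Theorem 1 applied to each destination.

The noisy network coding bound holds for multicast with common quantizers and a minimum over the destinations [4]. Give each relay antenna the average, over all $j$ with $m_j=m$, of the values $1/q_i$ chosen in Section III-B for destination $j$. These averages still sum to at most $m+o(1)$, and each is at least $1/\log P$. Compared with the choice for any one such $j$, each $\beta_i$ decreases by a factor of at most $L$. This costs at most $m\log L$ in (8). For a destination with $m_j>m$, every cut has a matching of size $m+1$ and is inactive for large $P$. ∎

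## III. PROOF OF THEOREM 1

We first establish two properties of $\Lambda$ and prove the lower bound. We then derive an inequality valid for every code, and evaluate it for fast fading and for block fading.

### A. Properties of the cut entropy

Fix a maximizer $\mu$ in (2). If $N_0=m$, we also regard $S=\emptyset$ as a tight cut, with $\partial\emptyset=\{0\}$. For $b\in[0,1]^V$, define
$$J_b(S)=\sum_{v\in\partial S}N_v\log b_v-\sum_{v\in S\setminus\{0\}}N_vb_v\ \in[-\infty,0].$$

**Lemma 1** *(i) Every minimum vertex cut $\mathcal C$ satisfies*
$$\lambda(\mathcal C):=\sum_{v\in\mathcal C}N_v\log\frac1{\mu_v}\le\Lambda.\tag{6}$$
*(ii) For every $b\in[0,1]^V$, some tight cut $S$ satisfies $J_b(S)\le2m-\Lambda$.*

*Proof:* (i) The segment from $\mu$ to the indicator vector of $\mathcal C$ is feasible in (2). If $\mu_v=0$ for some $v\in\mathcal C$, the derivative of the objective at $\mu$ along this segment is $+\infty$, which contradicts maximality. Otherwise the derivative equals $\lambda(\mathcal C)-\Lambda$, and it must be nonpositive.

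(ii) We use the usual rounding of a fractional cut by distances. Let $a_v$ be the least $\mu$-weight of a path from $0$ to $v$, not counting $v$ itself, with $a_v=\infty$ if there is no path. Let $I_v=[a_v,a_v+\mu_v)$. For $\theta\in[0,1)$, put
$$\mathcal C_\theta=\{v:\theta\in I_v\},\qquad S_\theta=\{v:a_v+\mu_v\le\theta\}.$$
If $\theta<\mu_0$, then $S_\theta=\emptyset$ and $\mathcal C_\theta=\{0\}$. Otherwise $S_\theta$ is a cut. Each of its out-neighbours $v$ has $a_v\le\theta$, so $\partial S_\theta\subseteq\mathcal C_\theta$. In both cases $\mathcal C_\theta$ is a vertex cut, and
$$m\le\int_0^1c(\mathcal C_\theta)\,d\theta\le\sum_vN_v\mu_v=m.$$
Therefore every $I_v$ lies in $[0,1)$, every $\mathcal C_\theta$ is a minimum vertex cut, and $S_\theta$ is tight with $\partial S_\theta=\mathcal C_\theta$. Moreover, $\int_0^1\lambda(\mathcal C_\theta)\,d\theta=\Lambda$. By (i), $\lambda(\mathcal C_\theta)=\Lambda$ for all $\theta$.

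Define the nondecreasing piecewise linear function
$$\phi(\theta)=\frac1m\sum_{v:\mu_v>0}N_vb_v\frac{|I_v\cap[0,\theta]|}{\mu_v}.$$
Its right derivative is $\phi'(\theta)=\frac1m\sum_{v\in\mathcal C_\theta}N_vb_v/\mu_v$. By Jensen's inequality,
$$\sum_{v\in\mathcal C_\theta}N_v\log b_v=-\Lambda+\sum_{v\in\mathcal C_\theta}N_v\log\frac{b_v}{\mu_v}\le-\Lambda+m\log\phi'(\theta).$$

Only nodes of $S_\theta\cup\mathcal C_\theta$ contribute to $m\phi(\theta)$. Those of $\mathcal C_\theta$ contribute at most $m$. The source also contributes at most $m$, since $\mu_0>0$ implies $N_0=m$. Hence $\sum_{v\in S_\theta\setminus\{0\}}N_vb_v\ge m\phi(\theta)-2m$, and
$$J_b(S_\theta)\le2m-\Lambda+m\log\big(\phi'(\theta)e^{-\phi(\theta)}\big).$$
Since $\int_0^1\phi'e^{-\phi}\,d\theta\le1$, the last term is nonpositive for some $\theta$. ∎

### B. The lower bound

It suffices to treat $T=1$, since $T$ interleaved codes each see fast fading.

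The noisy network coding theorem [4, Theorem 1] is applied as in [5], with the channel state $\mathbf H$ included in the destination's output. It states that, for independent inputs and separately quantized relay observations $\hat{\mathbf y}_v$, every rate below
$$\min_S\Big[I(\mathbf x_S;\hat{\mathbf y}_{S^c},\mathbf y_d,\mathbf H\mid\mathbf x_{S^c})-I(\mathbf y_S;\hat{\mathbf y}_S\mid\mathbf x_V,\hat{\mathbf y}_{S^c},\mathbf y_d,\mathbf H)\Big]$$
is achievable. The minimum is over the cuts of Definition 1.

Take i.i.d. $\mathcal{CN}(0,P)$ inputs, and let relay antenna $i$ add independent $\mathcal{CN}(0,q_i)$ quantization noise. Put $\beta_i=1/(1+q_i)$ at the relays and $\beta_i=1$ at the destination. With $\mathbf B=\operatorname{diag}(\beta_i)$ on the antennas of $\partial S$, the bracket becomes
$$R_S=\mathbb E\log\det\big(\mathbf I+P\,\mathbf B^{1/2}\mathbf H_S\mathbf H_S^\dagger\mathbf B^{1/2}\big)+\sum_{i\text{ in }S\setminus\{0\}}\log(1-\beta_i).\tag{7}$$

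Call an ordered pair of antennas a *link* if their nodes form an edge. Suppose that the links leaving $S$ contain a matching of size $r$ with receiving antennas $i_1,\dots,i_r$. Then
$$\mathbb E\log\det\big(\mathbf I+P\,\mathbf B^{1/2}\mathbf H_S\mathbf H_S^\dagger\mathbf B^{1/2}\big)\ge r(\log P-\gamma)+\sum_{l=1}^r\log\beta_{i_l}.\tag{8}$$
Indeed, let $\mathbf A$ be the $r\times r$ submatrix on the matched antennas. By the Cauchy–Binet formula, the determinant in (8) is at least $P^r|\det\mathbf A|^2\prod_l\beta_{i_l}$. For $g\sim\mathcal{CN}(0,1)$, Jensen's formula gives $\mathbb E\log|ga+a'|^2\ge\log|a|^2-\gamma$. Applying this to the matched entries one at a time yields $\mathbb E\log|\det\mathbf A|^2\ge-r\gamma$.

If a set $X$ of antennas meets every path of links from the source to the destination, then the nodes lying entirely in $X$ form a vertex cut. So $|X|\ge m$, with equality only if $X$ is the antenna set of a minimum vertex cut. By Menger's theorem, there are $m$ antenna-disjoint paths from the source to the destination, as in [1].

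For a relay antenna $i$ on one of these paths, let $v$ be its node and $u$ the preceding node on that path. Set
$$\frac1{q_i}=\frac12\max(\mu_u,\mu_v)+\frac1{\log P},$$
so that $\beta_i\ge\frac13\max(\mu_u,\mu_v)$. For all other relay antennas, set $1/q_i=1/\log P$. The last sum in (7) is then at least $-\sum_i1/q_i\ge-m-o(1)$.

Fix a cut $S$. If the links leaving $S$ contain a matching of size $m+1$, then (8) shows that $R_S-m\log P\to\infty$.

Otherwise, choose one link leaving $S$ from each of the $m$ paths. These links form a maximum matching. By König's theorem, some set $X$ of $m$ antennas covers all links leaving $S$, and it contains exactly one end of each chosen link. By the observation above, $X$ is the antenna set of a minimum vertex cut $\mathcal C$. The receiving antennas of the chosen links thus satisfy
$$\sum_l\log\beta_{i_l}\ge-\lambda(\mathcal C)-m\log3.$$
Now (6)–(8) give
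$$R_S\ge m\log P-\Lambda-m(1+\gamma+\log3)-o(1).$$
Since $1+\gamma+\log3<3$, the lower bounds in (3) and (4) follow.

### C. An inequality for arbitrary codes

Consider a code whose length $n$ is a multiple of $T$, and let $W=\mathbf y_d^n$. Let $\mathbf z_t$ collect the noises of all *relays* in slot $t$, and split it as $(\mathbf z_{S,t},\mathbf z_{S^c,t})$. All inputs in slot $t$ are determined by $F_t=(M,\mathcal H,\mathbf z^{t-1})$. For each relay $v$, define
$$\boldsymbol\zeta_{v,t}=\mathbb E[\mathbf z_{v,t}\mid W,F_t],\qquad b_v=\frac1{nN_v}\sum_{t=1}^n\mathbb E\|\boldsymbol\zeta_{v,t}\|^2\in[0,1].\tag{9}$$
Put $b_0=b_d=1$. Thus $b_v$ measures how much of the noise of relay $v$ is visible at the destination. It does not depend on any choice of cut.

The Gaussian maximum entropy bound for $\mathbf z_{v,t}-\boldsymbol\zeta_{v,t}$, followed by Jensen's inequality, gives
$$\frac1n\sum_tI(\mathbf z_{S,t};W\mid F_t)\ge\ell(S):=-\sum_{v\in S\setminus\{0\}}N_v\log(1-b_v).\tag{10}$$
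We also write $\xi_{v,t}=\sum_{(u,v)\in E}\|\mathbf x_{u,t}\|^2$, so that $\frac1n\sum_t\mathbb E\xi_{v,t}\le\Delta P$.

By Fano's inequality, there is a sequence of powers $P\to\infty$ and of codes with
$$\liminf\Big(\frac1nI(M;W\mid\mathcal H)-m\log P\Big)\ge\rho_T^+.$$
By Section III-B, $\rho_T^+>-\infty$. Pass to a subsequence along which $b$ converges. In inequalities for $\rho_T^+$, the symbols $b$ and $\ell$ refer to this limit.

For a tight cut $S\ne\emptyset$, put $\Gamma(S)=\mathbb E\log\det(\mathbf H_S\mathbf H_S^\dagger)$. Hadamard's and Jensen's inequalities give $\Gamma(S)\le m\log\Delta$.

Two kinds of tight cuts can be handled directly.

- If $S=\emptyset$, then $N_0=m$. The cut-set bound at the source gives $\frac1nI(M;W\mid\mathcal H)\le m\log(1+\Delta P)$.
- If $d\in\partial S$, then $\partial S=\{d\}$. By (10) and the chain rule,
$$I(M;W\mid\mathcal H)+n\ell(S)\le I(M,\mathbf z^n;W\mid\mathcal H)=h(W\mid\mathcal H)-nm\log\pi e.$$
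All inputs are independent of the channel $\mathbf H=\mathbf H_{V\setminus\{d\}}$ into $d$. By concavity of $\log\det$ and unitary invariance at each transmitting node, the right side is at most $n\,\mathbb E\log\det(\mathbf I+P\mathbf H\mathbf H^\dagger)$.

Consequently,
$$\rho_T^+\le m\log\Delta\ \text{ if }S=\emptyset,\qquad\rho_T^+\le\Gamma(V\setminus\{d\})-\ell(S)\ \text{ if }\partial S=\{d\}.\tag{11}$$

From now on, $S$ is a tight cut for which $\mathcal C=\partial S$ consists of relays. We shall withhold part of the channel state from the destination. A *splitting* is a family of independent random variables $U,\Theta_1,\dots,\Theta_n$, independent of the message and the noises, with two properties:

- the channels into $\mathcal C$ in slot $t$ are functions of $(U,\Theta^t)$;
- all other channels are functions of $U$.

Given $\mathcal H$, the splitting is independent of the message, the noises and $W$. We may therefore replace $\mathcal H$ by $(U,\Theta^n)$ in $F_t$ and in $I(M;W\mid\mathcal H)$.

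Let $Y_t=\mathbf y_{\mathcal C,t}$. Let $Z$ collect the noises, in all slots, of all nodes outside $S\cup\mathcal C$, including $d$. Put
$$\Pi_t=(U,M,\Theta^{t-1},\mathbf z^{t-1}),\qquad\Xi_t=(\Pi_t,Z).$$
The inputs in slot $t$ are functions of $\Pi_t$. Nodes outside $S\cup\mathcal C$ do not hear $S$. By induction on $t$, the input $\mathbf x_{S^c,t}$ is therefore a function of $(Y^{t-1},U,Z)$, and $W$ is a function of $(Y^n,U,Z)$.

**Lemma 2** *For every splitting,*
$$I(M;W\mid\mathcal H)+n\ell(S)\le h(Y^n\mid U,Z)-\sum_th(Y_t\mid\Xi_t)+\sum_tI(\Theta_t;W\mid\Pi_t,\Theta_{t+1}^n).\tag{13}$$

*Proof:* We repeatedly use the fact that
$$I(A;W\mid Q)\le I(A;W\mid Q,Q')\quad\text{if $A$ and $Q'$ are independent given }Q.\tag{12}$$
All quantities below are finite, by the power constraint and the presence of fresh noise in every slot.

Start from
$$I(M,\mathbf z^n;W\mid U,\Theta^n)\le I(M,\mathbf z^n,\Theta^n;W\mid U).$$
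Expand the right side by the chain rule in the order $M,\Theta_1,\mathbf z_{S,1},\mathbf z_{S^c,1},\Theta_2,\dots$. Expand the left side in the same order, without the $\Theta_t$. By (12), the term of each $\mathbf z_{S^c,t}$ on the left is at least the corresponding term on the right. Removing these terms and using (10), we get
$$I(M;W\mid\mathcal H)+n\ell(S)\le I(M;W\mid U)+\sum_tI(\mathbf z_{S,t};W\mid\Pi_t,\Theta_t)+\sum_tI(\Theta_t;W\mid\Pi_t).\tag{14}$$

By (12) and data processing,
$$I(M;W\mid U)\le I(M;Y^n\mid U,Z)=h(Y^n\mid U,Z)-h(Y^n\mid\Xi_1).$$
Since $Y^t$ is a function of $(\Xi_t,\Theta_t,\mathbf z_{\mathcal C,t})$, we similarly have
$$\begin{aligned}
I(\mathbf z_{S,t};W\mid\Pi_t,\Theta_t)&\le I(\mathbf z_{S,t};Y_{t+1}^n\mid\Xi_t,\Theta_t,\mathbf z_{\mathcal C,t})\\
&\le h(Y_{t+1}^n\mid\Xi_t,Y_t)-h(Y_{t+1}^n\mid\Xi_{t+1})\\
&=h(Y_t^n\mid\Xi_t)-h(Y_{t+1}^n\mid\Xi_{t+1})-h(Y_t\mid\Xi_t).
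\end{aligned}$$
These bounds telescope in (14). Finally, (12) lets us add $\Theta_{t+1}^n$ to the conditioning in the last sum. ∎

### D. The upper bound for fast fading

The next lemma is Efroimovich's inequality [13], [14] in the form we need. We include its short proof.

**Lemma 3** *Let $w_i\sim\mathcal{CN}(0,k_i)$ and $z_i\sim\mathcal{CN}(0,1)$ be finitely many independent variables. Suppose that $(\mathbf w,\mathbf z)\to\mathbf w+\mathbf z\to W$ is a Markov chain. Then*
$$I(\mathbf w;W)\le\sum_i\log(1+k_i\alpha_i),\qquad\alpha_i=\mathbb E\big|\mathbb E[z_i\mid W,\mathbf w]\big|^2.$$

*Proof:* Coordinates of $\mathbf w$ with $k_i=0$ are constant and may be omitted. Stam's inequality [15], after rescaling the coordinates, states that a smooth density $f$ on $\mathbb C^r$ with finite second moments satisfies
$$h(f)\ge\sum_i\log\frac{\pi e}{\mathcal J_i(f)},\qquad\mathcal J_i(f)=\mathbb E_f\Big|\frac{\partial\log f}{\partial\bar w_i}\Big|^2.$$

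Given $\mathbf w+\mathbf z$, the density of $\mathbf w$ is Gaussian, and its logarithmic derivative in $\bar w_i$ is $-w_i/k_i+z_i$. The density of $\mathbf w$ given $W$ is a mixture of these Gaussians, so its logarithmic derivative is $-w_i/k_i+\mathbb E[z_i\mid W,\mathbf w]$. The two terms are orthogonal because $\mathbb E[z_i\mid\mathbf w]=0$. Hence the average of $\mathcal J_i$ over $W$ is $1/k_i+\alpha_i$.

By Jensen's inequality, $h(\mathbf w\mid W)\ge\sum_i\log\frac{\pi e}{1/k_i+\alpha_i}$. Subtracting this from $h(\mathbf w)=\sum_i\log(\pi ek_i)$ proves the claim. ∎

Let $T=1$ and fix $\eta\in(0,1)$. Write the channels into $\mathcal C$ as $\hat{\mathbf H}_t+\Theta_t$. On existing links, the two parts have independent Gaussian entries of variances $1-\eta$ and $\eta$. Let $U$ consist of $\hat{\mathbf H}^n$ and all other channels. We evaluate the three terms on the right of (13).

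*First term.* Given $(Y^{t-1},U,Z)$, the contribution of $\mathbf x_{S^c,t}$ through $\hat{\mathbf H}_t$ is known. Therefore
$$h(Y_t\mid Y^{t-1},U,Z)\le h(\hat{\mathbf H}_{S,t}\mathbf x_{S,t}+\Theta_t\mathbf x_t+\mathbf z_{\mathcal C,t}\mid\hat{\mathbf H}_{S,t}).$$
The input $\mathbf x_t$ is independent of the channels and noises of slot $t$. So the vector on the right has conditional second moment matrix
$$\hat{\mathbf H}_{S,t}\mathbf Q_t\hat{\mathbf H}_{S,t}^\dagger+\bigoplus_{v\in\mathcal C}(1+\eta\,\mathbb E\xi_{v,t})\mathbf I_{N_v},\qquad\mathbf Q_t=\mathbb E\,\mathbf x_{S,t}\mathbf x_{S,t}^\dagger.$$
Apply the Gaussian entropy bound. Then use concavity to average over $t$ and over independent Haar unitary rotations at the nodes of $S$. This replaces $\mathbf Q_t$ by a matrix that is at most $P\mathbf I$, and gives
$$\frac1nh(Y^n\mid U,Z)\le m\log\pi e+\mathbb E\log\det\big((1+\eta\Delta P)\mathbf I+P\mathbf H_S\mathbf H_S^\dagger\big).$$

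*Second term.* Given $\Xi_t$, the vector $\mathbf w=\Theta_t\mathbf x_t$ has independent Gaussian coordinates. At node $v$ their variance is $k_{v,t}=\eta\xi_{v,t}$. Hence
$$h(Y_t\mid\Xi_t)=m\log\pi e+\sum_{v\in\mathcal C}N_v\,\mathbb E\log(1+k_{v,t}).$$

*Third term.* Condition on $(\Pi_t,\Theta_{t+1}^n)$. The relays do not observe the channels, so $W$ depends on $(\Theta_t,\mathbf z_{\mathcal C,t})$ only through $\mathbf w+\mathbf z_{\mathcal C,t}$. Lemma 3, applied under this conditioning, gives
$$I(\Theta_t;W\mid\Pi_t,\Theta_{t+1}^n)\le\sum_{v\in\mathcal C}\ \sum_{i\text{ at }v}\mathbb E\log(1+k_{v,t}\alpha_{i,t}).$$
Here $\mathbb E\alpha_{i,t}\le\mathbb E|\zeta_{i,t}|^2$, because $(\Pi_t,\Theta_{t+1}^n,\mathbf w)$ is a function of $F_t$.

We combine the three terms using $\frac{1+k\alpha}{1+k}\le\alpha+\frac1{1+k}$ and Jensen's inequality. With $\delta_v=\frac1n\sum_t\mathbb E\frac1{1+k_{v,t}}$, the result is
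$$\frac1nI(M;W\mid\mathcal H)+\ell(S)\le\mathbb E\log\det\big((1+\eta\Delta P)\mathbf I+P\mathbf H_S\mathbf H_S^\dagger\big)+\sum_{v\in\mathcal C}N_v\log(b_v+\delta_v).\tag{15}$$

We next show that $\delta_v\to0$ along our sequence of codes. Let $\tau$ be a uniformly random slot, and let $p_v=\mathbb P\{\xi_{v,\tau}\le\sqrt P\}$. Conditioning on whether this event occurs gives
$$\begin{aligned}
h(\mathbf y_{v,\tau})-N_v\log\pi e&\le\log2+N_v\Big[p_v\log(1+\sqrt P)+(1-p_v)\log\Big(1+\frac{\Delta P}{1-p_v}\Big)\Big]\\
&\le N_v(1-p_v/2)\log P+O(1).
\end{aligned}$$
Also, $I(M;W\mid\mathcal H)\le I(M;Y^n\mid\mathcal H,Z)\le h(Y^n)-nm\log\pi e$. Thus
$$\frac1nI(M;W\mid\mathcal H)\le\Big(m-\frac12\sum_{v\in\mathcal C}N_vp_v\Big)\log P+O(1).$$
The left side is at least $m\log P-O(1)$, so $p_v\to0$. It follows that $\delta_v\le p_v+1/(\eta\sqrt P)\to0$.

Subtract $m\log P$ from (15) and let $P\to\infty$. Then let $\eta\downarrow0$, noting that $b$ does not depend on $\eta$. By monotone convergence,
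$$\rho_1^+\le\Gamma(S)+\sum_{v\in\partial S}N_v\log b_v+\sum_{v\in S\setminus\{0\}}N_v\log(1-b_v).\tag{16}$$
Since $\log(1-b_v)\le-b_v$, (11) and (16) show that $\rho_1^+\le m\log\Delta+J_b(S)$ for every tight cut. Lemma 1(ii) now gives the upper bound in (3).

### E. The upper bound for block fading

For general $T$, we withhold only phases. In each block, write the row of channel gains into antenna $i$ of $\mathcal C$ as $\mathbf h_i=e^{\mathrm j\varphi_i}\mathbf h_i'$, where $\mathbf h_i'$ is Gaussian and $\varphi_i$ is an independent uniform phase. Let $U$ consist of the rows $\mathbf h_i'$ and all other channels. Let $\Theta_t$ be the vector of phases of a block if $t$ is its first slot, and a constant otherwise. Note that $\|\mathbf h_i\|$ is a function of $U$, and that $\mathbb E\log(1+\|\mathbf h_i\|^2)\le\log(1+\Delta)$.

*First two terms of (13).* The coordinates of $Y_t$ are independent given $\Xi_t$. Hence these two terms together are at most $\sum_{t,i}I(\Xi_t;y_{i,t}\mid U)$. For antenna $i$ at node $v$, put
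$$\sigma_{i,t}=\mathbb E\big[|y_{i,t}|^2\mid U\big]\le(1+\|\mathbf h_i\|^2)\big(1+\mathbb E[\xi_{v,t}\mid U]\big).$$
If $t$ is not the first slot of a block, then $I(\Xi_t;y_{i,t}\mid U)\le\mathbb E\log\sigma_{i,t}$.

In a first slot, the phase of $y_{i,t}$ is uniform and independent of $(|y_{i,t}|,\Xi_t)$, so only the modulus carries information. Given $\Xi_t$, the density of the modulus is the integral of a shifted $\mathcal{CN}(0,1)$ density along a circle. The superlevel sets of that Gaussian density are discs, and a circle meets a disc in an arc no longer than the perimeter of the disc. So the density of the modulus is at most
$$\int_0^{1/\pi}2\pi\sqrt{\log\frac1{\pi s}}\,ds=\sqrt\pi.$$
A nonnegative variable with second moment $\sigma$ has entropy at most $\frac12\log(\pi e\sigma/2)$. Since $\frac12\log(\pi^2e/2)<1.3$, in a first slot we have
$$I(\Xi_t;y_{i,t}\mid U)\le\tfrac12\mathbb E\log\sigma_{i,t}+1.3.$$

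Put $\omega=1-\frac1{2T}$. We apply Jensen's inequality with weight $\frac12$ on first slots and weight $1$ on the others. Using $\omega\log\frac1\omega\le\frac1{2T}$, we get
$$\frac1n\Big[h(Y^n\mid U,Z)-\sum_th(Y_t\mid\Xi_t)\Big]\le m\omega\log\big((1+\Delta)(1+\Delta P)\big)+\frac{1.8\,m}T.\tag{17}$$

*Third term of (13).* Let $t$ be the first slot of a block $\mathcal B$. Let $\Omega_i$ consist of $\Pi_t$, $\Theta_{t+1}^n$ and the phases in $\Theta_t$ other than $\varphi_i$. Thus $(\Omega_i,\varphi_i)=F_t$. By the chain rule and (12),
$$I(\Theta_t;W\mid\Pi_t,\Theta_{t+1}^n)\le\sum_iI(\varphi_i;W\mid\Omega_i).$$

Given $\Omega_i$ and all received signals in the network, all inputs are known. The conditional density of $\varphi_i$ is then proportional to
$$\exp\Big(-\sum_{s\in\mathcal B}|y_{i,s}-e^{\mathrm j\varphi}\mathbf h_i'\mathbf x_s|^2\Big).$$
Its logarithmic derivative at $\varphi_i$ is $\sum_{s\in\mathcal B}2\operatorname{Re}(\mathrm j\,\bar z_{i,s}\mathbf h_i\mathbf x_s)$.

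The density $f$ of $\varphi_i$ given $(W,\Omega_i)$ is a mixture of these densities. So $f'/f$ is the conditional expectation of this sum given $(W,F_t)$. The variable $\mathbf h_i\mathbf x_s$ is a function of $F_s$, and $F_s$ contains $F_t$. We may therefore replace $z_{i,s}$ by $\zeta_{i,s}$ in that expectation, which gives
$$\int|f'|\le2\|\mathbf h_i\|\,\mathbb E[X_i\mid W,\Omega_i],\qquad X_i=\sum_{s\in\mathcal B}\sqrt{\xi_{v,s}}\,|\zeta_{i,s}|.$$
An absolutely continuous density on the circle satisfies $\sup f\le\frac1{2\pi}+\frac12\int|f'|$. Consequently,
$$I(\varphi_i;W\mid\Omega_i)\le\mathbb E\log\Big(1+\pi\int|f'|\Big)\le\tfrac12\log(1+\Delta)+\log(1+2\pi\,\mathbb EX_i).$$
The last step uses $1+xy\le\sqrt{1+x^2}\,(1+y)$ for $x,y\ge0$, and Jensen's inequality.

By the Cauchy–Schwarz inequality, the average of $\mathbb EX_i$ over all blocks and all antennas of $v$ is at most $T\sqrt{\Delta Pb_v}$. Hence
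$$\frac1n\sum_tI(\Theta_t;W\mid\Pi_t,\Theta_{t+1}^n)\le\frac m{2T}\log(1+\Delta)+\frac1T\sum_{v\in\mathcal C}N_v\log\big(1+2\pi T\sqrt{\Delta Pb_v}\big).\tag{18}$$

Insert (17) and (18) in (13), subtract $m\log P$, and pass to the limit:
$$\rho_T^+\le m\log\big(\Delta(1+\Delta)\big)+m\,\frac{1.8+\log(2\pi T)}T+\frac1{2T}\sum_{v\in\partial S}N_v\log b_v-\ell(S).$$
We have $\frac{1.8+\log(2\pi T)}T\le3.7$ and $\log(1+\Delta)\le\log\Delta+0.7$. Therefore
$$\rho_T^+\le m(2\log\Delta+4.4)+\frac{J_b(S)}{2T}.$$
By (11), this also holds for the two remaining kinds of tight cuts. Lemma 1(ii) gives the upper bound in (4), and Theorem 1 is proved. ∎

## IV. CONCLUSION

The minimum vertex cuts of a fading relay network govern both its multiplexing gain and its loss from noise accumulation. Their weight $m$ is the pre-log of the capacity. Under fast fading with no channel knowledge at the relays, their entropy $\Lambda$ is the high-SNR loss, up to a term independent of the size of the network. For layered networks of constant width, the gap to the cut-set bound tends to exactly $m\log D$.

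These results take $P\to\infty$ for a fixed network, and we have not bounded the rate of convergence uniformly in the graph. For $T>1$, they place the coefficient of $\Lambda$ between $1/(2T)$ and $1$, and its exact behaviour remains open.

## REFERENCES

[1] S. Oveis Gharan and A. K. Khandani, "Multiplexing gain of amplify-forward relaying in wireless multi-antenna relay networks," arXiv preprint, Dec. 2009.

[2] K. Sreeram, S. Birenjith, and P. V. Kumar, "DMT of multi-hop cooperative networks, Part I: Basic results," arXiv:0808.0234.

[3] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[4] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[5] R. Kolte, A. Özgür, and A. El Gamal, "Capacity approximations for Gaussian relay networks," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

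[6] B. Chern and A. Özgür, "Achieving the capacity of the N-relay Gaussian diamond network within log N bits," arXiv:1207.5660.

[7] U. Niesen, B. Nazer, and P. Whiting, "Computation alignment: Capacity approximation without noise accumulation," arXiv:1108.6312.

[8] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[9] T. A. Courtade and A. Özgür, "Approximate capacity of Gaussian relay networks: Is a sublinear gap to the cut-set bound plausible?" in *Proc. IEEE ISIT*, 2015.

[10] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[11] Y. Oohama, "Rate-distortion theory for Gaussian multiterminal source coding systems with several side informations at the decoder," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[12] I. Estella Aguerri, A. Zaidi, G. Caire, and S. Shamai, "On the capacity of cloud radio access networks with oblivious relaying," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

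[13] S. Yu. Efroimovich, "Information contained in a sequence of observations," *Problems of Information Transmission*, vol. 15, 1979.

[14] E. Aras, K.-Y. Lee, A. Pananjady, and T. A. Courtade, "A family of Bayesian Cramér-Rao bounds, and consequences for log-concave priors," arXiv:1902.08582.

[15] A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Information and Control*, vol. 2, 1959.
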